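# A Lyapunov proof of the Linares–Rosier stabilization theorem for the periodic Benjamin–Ono equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linares and Rosier proved that a localized damping stabilizes the periodic Benjamin–Ono equation exponentially on bounded sets of $L^2$. Their proof combines propagation of regularity, unique continuation and a compactness argument by contradiction. We replace these steps by differential inequalities for two explicit functionals, both built from the Hilbert transform of a single bump function. The proof gives computable constants and an explicit dependence on the size of the data. The first functional also yields short proofs of their local stabilization and exact controllability theorems, in $H^s$ for every $s>1/2$.

## 1. Introduction

### Setting

Functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ are real-valued unless stated otherwise. We write $(f,g)=\int_{\mathbb T}fg\,dx$, also for duality pairings, and set
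$$
\|f\|_s^2=2\pi\sum_k\langle k\rangle^{2s}|\hat f_k|^2,\qquad \langle k\rangle=\max(1,|k|),\qquad \|f\|=\|f\|_0 .
$$
The mean-zero subspace of $H^s(\mathbb T)$ is denoted by $H^s_0$. The Fourier multipliers $\mathcal H$, $D$ and $L=\mathcal H\partial_x^2$ have symbols $-i\operatorname{sgn}k$, $|k|$ and $ik|k|$. Thus $\mathcal H$ and $L$ are skew-symmetric, and
$$
\mathcal Hf(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\mathbb T}f(y)\cot\frac{x-y}2\,dy. \tag{1}
$$

Fix $a\in C^\infty(\mathbb T)$ with $a\ge0$ and $\int a=1$, and put
$$
Gf=a\,\bigl(f-(a,f)\bigr),\qquad A_\varepsilon=L-\varepsilon\partial_x^2+GDG .
$$
The operator $G$ is symmetric and is bounded from $H^s$ to $H^s_0$ for every $s$. We study
$$
u_t+A_\varepsilon u+uu_x=0,\qquad u(0)=u_0\in H^0_0. \tag{2}
$$
For $\varepsilon=0$ this is the Benjamin–Ono equation with the localized feedback $-GDGu$. For $\varepsilon>0$ it has a unique solution in $C([0,\infty);H^0_0)\cap L^2_{\rm loc}([0,\infty);H^1_0)$, called the *viscous solution* (see §3.3).

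Following [LR], a *vanishing viscosity solution* is a distributional solution $u$ of (2) with $\varepsilon=0$ that has two further properties. First, it is weakly continuous from $[0,\infty)$ to $H^0_0$. Second, along some sequence $\varepsilon_n\downarrow0$, the viscous solutions converge to $u$ weakly-$*$ in $L^\infty(0,T;H^0_0)$ and weakly in $L^2(0,T;H^{1/2}_0)$, for every $T$.

### Results

**Theorem 1.** *There are $K,\lambda>0$, depending only on $a$, with the following property. For every $u_0\in H^0_0$ a vanishing viscosity solution exists, and every such solution satisfies*
$$
\|u(t)\|\le e^{K(1+\|u_0\|^2)}\,e^{-\lambda t}\,\|u_0\|\qquad(t\ge0). \tag{3}
$$
*The viscous solutions with $0<\varepsilon\le1$ satisfy the same bound.*

**Theorem 2.** *Let $s>1/2$.*

*(i) There are $\delta,C>0$ such that, if $u_0\in H^s_0$ and $\|u_0\|_s\le\delta$, then for every $T>0$ equation (2) with $\varepsilon=0$ has a unique solution in $C([0,T];H^s_0)\cap L^2(0,T;H_0^{s+1/2})$. It satisfies $\|u(t)\|_s\le Ce^{-\lambda t}\|u_0\|_s$ for all $t\ge0$.*

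*(ii) For every $T>0$ there is $\delta>0$ with the following property. If $u_0,u_1\in H^s_0$ and $\|u_0\|_s,\|u_1\|_s\le\delta$, then there are $h\in L^2(0,T;H_0^{s-1/2})$ and $u\in C([0,T];H^s_0)\cap L^2(0,T;H_0^{s+1/2})$ such that*
$$
u_t+\mathcal Hu_{xx}+uu_x=Gh,\qquad u(0)=u_0,\qquad u(T)=u_1 .
$$

### Previous work

Linares and Ortega [LO] treated the linearized equation. Linares and Rosier [LR, Theorem 1.1] proved Theorem 1 with the bound $C(R)e^{-\lambda(R)t}\|u_0\|$ for $\|u_0\|\le R$, with unspecified constants. They also proved Theorem 2 for $1/2<s\le2$ [LR, Theorems 1.2 and 1.3]. Their proof of the decay estimate, the only one I know of, has four parts:

1. parabolic regularity up to $H^2$ for the viscous equation;
2. propagation of regularity, using a commutator lemma for $\mathcal H$ and a partition of unity;
3. unique continuation for rough solutions, using Hardy spaces;
4. a nonlinear observability inequality, obtained by compactness and contradiction.

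Later, Laurent, Linares and Rosier [LLR] proved controllability in $L^2$, including for large data in large time, and stabilization by the different feedback $-GG^*u$. They use a gauge transform, Bourgain spaces and compactness–uniqueness. Flores, Oh and Smith [FOS] proved small-data stabilization for equations with stronger dispersion, again with a compactness–uniqueness argument.

### What is new

Our proof of (3) needs none of the four parts above. Let $\rho\ge0$ be a bump function supported where $a>0$, and let $\varphi=\mathcal H\rho$. We differentiate the two functionals
$$
V(u)=\int_{\mathbb T}(M+\varphi)\,u^2\,dx,\qquad J(u)=(u,\varphi'')-(u,a)(u,\rho'),
$$
where $M$ is a large constant.

- With the weight $M+\varphi$, the operator $A_\varepsilon$ controls the full $H^{1/2}$ norm, with no lower-order remainder (Proposition 4). So $V$ gives both smoothing and exponential decay of small solutions.
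- The functional $J$ forces every solution to become small within time $O(1+\|u_0\|^2)$.

The decay proof consists of §2, §3.1 and §3.2. Compactness enters Theorem 1 only in the routine construction of solutions. The explicit dependence on $\|u_0\|$ in (3), and the range $s>2$ in Theorem 2, are by-products.

The sign in Lemma 3 below is due to Bauer, Kolev and Preston [BKP], who proved it by a Fourier computation in their study of a vorticity model. We need a quantitative form and prove it in full. Weighted $L^2$ identities for dispersive equations go back to Kato [Ka]. Linear functionals whose nonlinear flux has a sign were used for the Benjamin–Ono equation on the line by Muñoz and Ponce [MP]. The control in §4 is built by Russell's forward–backward method [Ru].

## 2. A weight that makes the damped operator coercive

Fix an open arc $I$ with $\overline I\subset\{a>0\}$. Choose $\chi\in C^\infty(\mathbb T)$, supported in $\{a>0\}$, with $\chi=1$ on $I$. Choose
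$$
\rho\in C_c^\infty(I),\qquad\rho\ge0,\qquad\int\rho=8\pi,\qquad\text{and set}\quad\varphi=\mathcal H\rho .
$$
In §2, §3.1 and §3.2, all constants, including those in $O(\cdot)$, depend only on $a$ and these choices.

For $u\in H^1_0$ write
$$
c=(a,u),\qquad v=u-c,\qquad \sigma^2=(A_\varepsilon u,u)=\varepsilon\|u_x\|^2+\|Gu\|_{1/2}^2,\quad\sigma\ge0 .
$$
Since $\chi v=(\chi/a)\,Gu$ and $\chi/a$ is smooth, the dissipation $\sigma$ controls $v$ on $I$:
$$
\|v\|_{L^2(I)}\le\|\chi v\|_{1/2}\le C\sigma. \tag{4}
$$

**Lemma 3.** *For every $w\in C^\infty(\mathbb T)$, at every point of $\mathbb T$,*
$$
-\mathcal H(w\,Lw)-w\,w''\ \ge\ \frac1{4\pi}(Dw,w).
$$

*Proof.* By translation it suffices to consider the point $0$. Since $\mathcal HLw=-w''$, neither side changes when a constant is added to $w$. So assume $w(0)=0$. Then $w=(1-e^{ix})f$ with $f$ smooth and complex-valued, and
$$
q:=w\cot(x/2)=-i(1+e^{ix})f .
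$$
Hence $\hat w_k=\hat f_k-\hat f_{k-1}$ and $\hat q_k=-i(\hat f_k+\hat f_{k-1})$. By (1) and Parseval's identity,
$$
-\mathcal H(wLw)(0)=\frac1{2\pi}(Lw,q)=\operatorname{Re}\sum_k ik|k|\,\hat w_k\overline{\hat q_k}
=\sum_kk|k|\bigl(|\hat f_{k-1}|^2-|\hat f_k|^2\bigr).
$$
For every integer $k$ we have $(k+1)|k+1|-k|k|=|k|+|k+1|$. Summation by parts therefore turns the last sum into
$$
\sum_k|k|\bigl(|\hat f_k|^2+|\hat f_{k-1}|^2\bigr)\ \ge\ \frac12\sum_k|k|\,|\hat w_k|^2=\frac1{4\pi}(Dw,w).\qquad\square
$$

**Proposition 4.** *There is a constant $M\ge1+\|\varphi\|_{L^\infty}$ such that $m=M+\varphi$ satisfies*
$$
(A_\varepsilon u,mu)\ge\|u\|_{1/2}^2\qquad\text{for all }u\in H^1_0\text{ and }\varepsilon\ge0. \tag{5}
$$

*Proof.* By density we may assume that $u$ is smooth. Consider the quadratic form
$$
Q(f)=(Lf,\varphi f)-2(Df,f)=\tfrac12\bigl((\varphi L-L\varphi)f,f\bigr)-2(Df,f).
$$
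The Fourier matrix of $\varphi L-L\varphi$ has entries $i(k|k|-j|j|)\hat\varphi_{j-k}$, and
$$
\bigl|k|k|-j|j|\bigr|\le|j-k|\,(|j|+|k|)\le C\langle j-k\rangle^2\langle j\rangle^{1/2}\langle k\rangle^{1/2}.
$$
Since $\sum_n\langle n\rangle^2|\hat\varphi_n|<\infty$, Cauchy–Schwarz along each diagonal $j-k=n$ shows that $Q$ is bounded on $H^{1/2}$.

The function $w=u-\chi v$ is constant on $I$, so $\rho w''=0$. Integrating Lemma 3 against $\rho$ gives
$$
(Lw,\varphi w)=-\bigl(\rho,\mathcal H(wLw)\bigr)\ge2(Dw,w).
$$
That is, $Q(w)\ge0$. By (4) and the bound $\|w\|_{1/2}\le C\|u\|_{1/2}$,
$$
Q(u)\ge Q(u)-Q(w)\ge-C\|u-w\|_{1/2}\|u+w\|_{1/2}\ge-C\sigma\|u\|_{1/2}.
$$
Thus $(Lu,\varphi u)\ge2\|u\|_{1/2}^2-C\sigma\|u\|_{1/2}$. The other two terms of $(A_\varepsilon u,\varphi u)$ satisfy
$$
|(DGu,G(\varphi u))|\le C\sigma\|u\|_{1/2},\qquad
\varepsilon|(u_x,(\varphi u)_x)|\le C\varepsilon\|u_x\|^2\le C\sigma^2 .
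$$
Young's inequality now gives $(A_\varepsilon u,\varphi u)\ge\|u\|_{1/2}^2-C\sigma^2$. Since $(A_\varepsilon u,Mu)=M\sigma^2$, any sufficiently large $M$ works. $\square$

Set $V(u)=(mu,u)$, $m_*=M+\|\varphi\|_{L^\infty}$ and $\lambda=1/(4m_*)$. Then
$$
\|u\|^2\le V(u)\le m_*\|u\|^2,\qquad 2\lambda V(u)\le\tfrac12\|u\|^2. \tag{6}
$$

## 3. Proof of Theorem 1

Let $u$ be a viscous solution with $0<\varepsilon\le1$, and let $E(t)=\|u(t)\|^2$. A dot denotes a time derivative.

We use the standard chain rule: if $f\in L^2(0,T;H^1)$ and $f_t\in L^2(0,T;H^{-1})$, then $f\in C([0,T];L^2)$ and $\|f\|^2$ is absolutely continuous with derivative $2(f_t,f)$. It applies to $u$ and to $\sqrt m\,u$, because
$$
\|A_\varepsilon u+uu_x\|_{-1}\le C(1+\|u\|)\|u\|_1. \tag{7}
$$
In particular,
$$
\dot E=-2\sigma^2,\qquad\text{so}\qquad\int_0^\infty\sigma^2\,dt\le\tfrac12E(0). \tag{8}
$$

### 3.1. Small solutions decay exponentially

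The equation gives $\dot V=-2(A_\varepsilon u,mu)+\frac23(\varphi',u^3)$. By Sobolev embedding and interpolation,
$$
\|u\|_{L^3}^3\le C\|u\|_{1/6}^3\le CE\,\|u\|_{1/2}.
$$
So (5) and Young's inequality yield, for some $C_0>0$,
$$
\dot V+\|u\|_{1/2}^2\le C_0E^2. \tag{9}
$$
Let $\eta=1/(2C_0)$, and suppose that $E(t_0)\le\eta$. Since $E$ is nonincreasing, (9) and (6) give $\dot V\le-E/2\le-2\lambda V$ for $t\ge t_0$. Hence
$$
E(t)\le m_*\,e^{-2\lambda(t-t_0)}E(0)\qquad(t\ge0), \tag{10}
$$
the case $t\le t_0$ being trivial.

### 3.2. Every solution becomes small

We use three properties of $\varphi$:
$$
L\varphi''=-\rho'''',\qquad L\rho'=\varphi''',\qquad\varphi'''\le-1\ \text{ on }\mathbb T\setminus I. \tag{11}
$$
The first two follow from $\varphi=\mathcal H\rho$. For the third, the function $\tau(x)=\cot(x/2)$ satisfies
$$
\tau'''=-\tfrac14(1+\tau^2)(1+3\tau^2)\le-\tfrac14 .
$$
For $x\notin I$ we may differentiate (1) under the integral sign, which gives $\varphi'''(x)=\frac1{2\pi}\int\rho(y)\tau'''(x-y)\,dy\le-1$.

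Recall that $u=v+c$. We have $|c|+\|v\|\le C\sqrt E$ and $\|v\|^2=E+2\pi c^2\ge E$. With (4), the first bound gives
$$
\|v\|_{L^2(I)}^2\le C\sqrt E\,\sigma. \tag{12}
$$
Testing (2) against a fixed smooth function $\psi$ gives
$$
\begin{aligned}
\frac d{dt}(u,\psi)&=(u,L\psi)+\tfrac12(u^2,\psi')-\varepsilon(u_x,\psi')-(Gu,DG\psi)\\
&=(v,L\psi)+\tfrac12(v^2,\psi')+c\,(v,\psi')+O_\psi(\sigma).
\end{aligned}
$$
Here we used that $L\psi$ and $\psi'$ have mean zero, and that $\varepsilon\le1$.

Take $\psi=\varphi''$, and then $\psi=\rho'$. All derivatives of $\rho$ are supported in $I$, so (4), (11) and (12) give
$$
\begin{aligned}
\frac d{dt}(u,\varphi'')&=\tfrac12(v^2,\varphi''')+c\,(v,\varphi''')+O(\sigma),\\
\frac d{dt}(u,\rho')&=(v,\varphi''')+O\bigl((1+\sqrt E)\,\sigma\bigr).
\end{aligned}
$$
The term $c\,(v,\varphi''')$ has no sign, but it cancels in the derivative of
$$
J=(u,\varphi'')-c\,(u,\rho').
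$$
The remaining term $\dot c\,(u,\rho')$ is $O((1+E)\sigma)$. Indeed $(u,\rho')=(v,\rho')=O(\sigma)$, and
$$
\dot c=(u,\,La+\varepsilon a''-GDGa)+\tfrac12(u^2,a')=O(1+E).
$$
Finally, (11) and (12) give $(v^2,\varphi''')\le-\|v\|^2+C\|v\|_{L^2(I)}^2\le-E+C\sqrt E\,\sigma$. Altogether,
$$
\dot J\le-\tfrac12E+C(1+E)\,\sigma. \tag{13}
$$
Since $|J|\le C(1+E)$, it follows from (13) and (8) that
$$
\frac d{dt}\,\frac J{1+E}\le-\frac E{2(1+E)}+C(\sigma+\sigma^2).
$$

Suppose that $E>\eta$ on $[0,T]$, and put $\kappa=\eta/(4(1+\eta))$. By Young's inequality, the right side is at most $-\kappa+C\sigma^2$ on $[0,T]$. Integrating, and using (8) and the boundedness of $J/(1+E)$, we get
$$
\kappa T\le C\,(1+E(0)).
$$
Hence $E(t_0)\le\eta$ for some $t_0\le C(1+E(0))$. Inserting this in (10) proves (3) for viscous solutions, uniformly in $0<\varepsilon\le1$.

The set of functions satisfying (3) for almost every $t\in(0,T)$ is closed and convex in $L^2(0,T;L^2)$, hence weakly closed. So every vanishing viscosity solution satisfies (3) for almost every $t$. By weak continuity, it does so for every $t$.

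### 3.3. Existence of solutions

This part is standard. We use the Aubin–Lions–Simon lemma [Si, Corollary 4] in the following form. A sequence bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$, whose time derivatives are bounded in $L^2(0,T;H^{-2})$, has a subsequence converging in $L^2(0,T;L^2)\cap C([0,T];H^{-1})$. Such convergence lets us pass to the limit in $uu_x=\frac12(u^2)_x$ and in the initial condition.

Fix $\varepsilon>0$ and project (2) onto the modes $0<|k|\le N$. The resulting ordinary differential equations satisfy (8). Their solutions are therefore global, and bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ uniformly in $N$. By (7), their time derivatives are bounded in $L^2(0,T;H^{-1})$. A diagonal subsequence converges to a solution, which is continuous in $L^2$ by the chain rule.

If $u$ and $\tilde u$ are two viscous solutions, then $z=u-\tilde u$ satisfies
$$
\tfrac12\tfrac d{dt}\|z\|^2+\varepsilon\|z_x\|^2\le\tfrac12\bigl((u+\tilde u)z,z_x\bigr)\le\varepsilon\|z_x\|^2+C_\varepsilon\|u+\tilde u\|_1^2\|z\|^2 .
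$$
Gronwall's lemma gives uniqueness.

Now let $\varepsilon\downarrow0$. By (8) and (9), the viscous solutions are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^{1/2})$ uniformly in $\varepsilon$. Since $L^1\subset H^{-1}$, they also satisfy $\|u_t\|_{-2}\le C(1+E(0))$. A diagonal subsequence therefore converges, in the required senses, to a solution with $\varepsilon=0$. The limit is bounded in $L^2$ and continuous in $H^{-1}$, hence weakly continuous in $L^2$. This completes the proof of Theorem 1. $\square$

## 4. Proof of Theorem 2

Constants may now depend on $s$. Write $A=A_0=L+GDG$. For $0<T\le\infty$, let $Z^s_T$ and $F^s_T$ be the spaces of mean-zero functions with norms
$$
\|u\|_{Z_T^s}=\sup_{t}e^{\lambda t}\|u(t)\|_s+\|e^{\lambda t}u\|_{L^2(0,T;H^{s+1/2})},\qquad
\|f\|_{F_T^s}=\|e^{\lambda t}f\|_{L^2(0,T;H^{s-1/2})}.
$$
Elements of $Z^s_T$ are required to be continuous in $H^s_0$ on $[0,T]$, or on $[0,\infty)$ if $T=\infty$.

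### 4.1. The linear equation

For every real $r$ and every $u\in H^{r+2}_0$,
$$
\|GDGu\|_r\le C_r\|u\|_{r+1}\le\tfrac12\|Lu\|_r+C_r'\|u\|_r .
$$
Consequently we have the equivalence of norms
$$
\|u\|_{r+2}\simeq\|Au\|_r+\|u\|_r. \tag{14}
$$
A dissipative perturbation, with relative bound less than $1$, of the generator of a contraction semigroup again generates a contraction semigroup [Pa, §3.3]. So $-A$, with domain $H^2_0$, generates a contraction semigroup $S(t)$ on $H^0_0$. Bootstrapping with $Lu=Au-GDGu$ shows that $A^n$ has domain $H_0^{2n}$. For smooth mean-zero data, Duhamel's formula therefore gives a smooth solution $u=U(u_0,f)$ of
$$
u_t+Au=f,\qquad u(0)=u_0 . \tag{15}
$$

**Lemma 5.** *For every $s\ge0$, the map $U$ extends to a bounded map $H_0^s\times F^s_T\to Z^s_T$, with a bound independent of $T$. If $s\ge1/2$, then $U(u_0,f)$ is the only solution of (15) in $Z_T^s$.*

*Proof.* Take smooth data, with $f$ compactly supported in time. By (5),
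$$
\dot V+2\|u\|_{1/2}^2\le2(f,mu)\le\tfrac12\|u\|_{1/2}^2+C\|f\|_{-1/2}^2 .
$$
By (6), this implies $\dot V+2\lambda V+\|u\|_{1/2}^2\le C\|f\|^2_{-1/2}$. Multiplying by $e^{2\lambda t}$ and integrating proves the bound for $s=0$.

Since $Au=U(Au_0,Af)$, (14) shows that the bound for $s$ implies the bound for $s+2$. For intermediate $s$, interpolate the two maps
$$
(u_0,f)\mapsto e^{\lambda t}u(t)\in H^s_0\quad(t\text{ fixed}),\qquad (u_0,f)\mapsto e^{\lambda\,\cdot}u\in L^2(0,T;H_0^{s+1/2}).
$$
Both act between weighted $L^2$ spaces of Fourier coefficients. The extension to general data follows by density.

If $s\ge1/2$, the difference $z$ of two solutions lies in $L^2(0,T;H^1)$. The chain rule then gives $\frac d{dt}\|z\|^2\le0$, so $z=0$. $\square$

The proof of Proposition 4 applies equally to $\tilde A=-L+GDG$ with the weight $M-\varphi$, because the damping term was estimated in absolute value. So $-\tilde A$ generates a contraction semigroup $\tilde S(t)$, and Lemma 5 holds for $\tilde A$ too.

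The next lemma is needed only for part (ii). Its last step is the smooth case of the uniqueness argument in [LR].

**Lemma 6.** *For $s\ge0$ and $0<T<\infty$, the operator $\mathrm{Id}-S(T)\tilde S(T)$ is invertible on $H_0^s$.*

*Proof.* Write $S(T)=S(T-t)S(t)$ and apply Lemma 5 at the levels $s+\frac12$ and $s$. This gives
$$
T\|S(T)q\|_{s+1/2}^2\le C\int_0^T\|S(t)q\|_{s+1/2}^2\,dt\le C\|q\|_s^2\qquad(s\ge0).
$$
So $S(T)\tilde S(T)$ is compact on $H_0^s$, and its fixed points are smooth. By the Fredholm alternative, it suffices to show that every fixed point $q$ is zero.

Put $p(t)=\tilde S(t)q$. Since $S(T)$ is a contraction on $H_0^0$,
$$
\|q\|^2\le\|p(T)\|^2=\|q\|^2-2\int_0^T\|Gp\|_{1/2}^2\,dt .
$$
Hence $Gp=0$ on $[0,T]$. It follows that $p_t=Lp$, and that $p_x=0$ on $I\times[0,T]$. Therefore $\mathcal Hp_{xxx}=p_{xt}=0$ on $I\times[0,T]$.

With $g=q'''$, the function $g+i\mathcal Hg=2\sum_{k>0}\hat g_ke^{ikx}$ thus vanishes on $I$. It is the boundary value of a function holomorphic in the unit disc and continuous on its closure. By Schwarz reflection, that function is identically zero. So $q'''=0$, and hence $q=0$. $\square$

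### 4.2. The nonlinear equation

Let $s>1/2$. Then $\sum_k|\hat u_k|\le C\|u\|_s$. Since $\langle j+k\rangle^{s+1/2}\le C(\langle j\rangle^{s+1/2}+\langle k\rangle^{s+1/2})$, Young's convolution inequality gives
$$
\|uz\|_{s+1/2}\le C\bigl(\|u\|_s\|z\|_{s+1/2}+\|u\|_{s+1/2}\|z\|_s\bigr).
$$
Therefore, uniformly in $T$,
$$
\|(uz)_x\|_{F^s_T}\le C\|u\|_{Z_T^s}\|z\|_{Z_T^s}. \tag{16}
$$
As in [LR], we conclude by contraction. If $N$ is a bounded bilinear map on a Banach space and $8\|N\|\|b\|\le1$, then $u\mapsto b+N(u,u)$ is a contraction of the closed ball of radius $2\|b\|$ centered at $0$.

*Proof of (i).* By Lemma 5 and (16), this principle applies to $u\mapsto U(u_0,-uu_x)$ on $Z^s_\infty$ when $\delta$ is small. The fixed point is a global solution with $\|u\|_{Z^s_\infty}\le C\|u_0\|_s$. This bound contains the decay estimate.

Let $u+z\in Z_T^s$ be any other solution with the same initial datum. Then $z=U(0,-(uz+z^2/2)_x)$. The function $n(t)=\|z\|_{Z^s_t}$ is continuous, tends to $0$ as $t\downarrow0$, and satisfies $n\le C(\delta+n)n$. If $C\delta\le1/2$, then at each time either $n=0$ or $n\ge1/(2C)$. So $n\equiv0$.

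*Proof of (ii).* Given $u_0,u_1\in H_0^s$ and $f\in F^s_T$, define
$$
y=U(u_0,f),\qquad q=\bigl(\mathrm{Id}-S(T)\tilde S(T)\bigr)^{-1}\bigl(u_1-y(T)\bigr),\qquad p(t)=\tilde S(T-t)q,
$$
and
$$
W(u_0,u_1,f)(t)=y(t)+p(t)-S(t)p(0).
$$
By Lemmas 5 and 6, both $p$ and $W$ are bounded linear functions of $(u_0,u_1,f)$ with values in $Z_T^s$. Since $p_t+Ap=(\tilde A+A)p=2GDGp$, we have
$$
W_t+AW=f+2GDGp,\qquad W(0)=u_0,\qquad W(T)=u_1 .
$$
By (16), the map $u\mapsto W(u_0,u_1,-uu_x)$ has a fixed point $u\in Z^s_T$ when $\delta$ is small. It satisfies $u(0)=u_0$, $u(T)=u_1$ and
$$
u_t+\mathcal Hu_{xx}+uu_x=Gh,\qquad h=DG(2p-u)\in L^2(0,T;H_0^{s-1/2}).\qquad\square
$$

## References

[BKP] M. Bauer, B. Kolev and S. C. Preston, *Geometric investigations of a vorticity model equation*, J. Differential Equations 260 (2016), 478–516. arXiv:1504.08029.

[FOS] C. Flores, S. Oh and D. L. Smith, *Stabilization of dispersion-generalized Benjamin–Ono*, arXiv:1709.10224.

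[Ka] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. 8, Academic Press, 1983, 93–128.

[LLR] C. Laurent, F. Linares and L. Rosier, *Control and stabilization of the Benjamin–Ono equation in $L^2(\mathbb T)$*, Arch. Ration. Mech. Anal. 218 (2015), 1531–1575. arXiv:1402.2621.

[LO] F. Linares and J. H. Ortega, *On the controllability and stabilization of the linearized Benjamin–Ono equation*, ESAIM Control Optim. Calc. Var. 11 (2005), 204–218.

[LR] F. Linares and L. Rosier, *Control and stabilization of the Benjamin–Ono equation on a periodic domain*, Trans. Amer. Math. Soc. 367 (2015), 4595–4626. arXiv:1209.5014.

[MP] C. Muñoz and G. Ponce, *On the asymptotic behavior of solutions to the Benjamin–Ono equation*, Proc. Amer. Math. Soc. 147 (2019), 5303–5312.

[Pa] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.

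[Ru] D. L. Russell, *Controllability and stabilizability theory for linear partial differential equations: recent progress and open questions*, SIAM Rev. 20 (1978), 639–739.

[Si] J. Simon, *Compact sets in the space $L^p(0,T;B)$*, Ann. Mat. Pura Appl. 146 (1987), 65–96.
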